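\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\B}{\mathscr{B}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Ns}{N^{\sharp}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\wt}{\widetilde}

\title{The conductor of crossed S-matrices and the period of Shintani descent}
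\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\C$ be a modular category whose twist has order $N$, and let $F$ be a modular autoequivalence of order $n$. Deshpande proved that the entries of the crossed S-matrix $S(\C,F)$ are cyclotomic integers and that Shintani descent for $(\C,F)$ is periodic. We prove sharp forms of both statements. After rescaling rows by roots of unity, $S(\C,F)$ has entries in $\Z[\zeta_N]$, or in $\Z[\zeta_{2N}]$ if $N\equiv 2\pmod 4$. This ring does not depend on $F$, and it is optimal for every $N$. The $m$-th Shintani matrix has entries in $\Z[\zeta_{mN}]$, and the period of Shintani descent divides $n^2N$. Examples built from metabelian $p$-groups show that these two bounds are attained for every $m$ and every $n$.
\end{abstract}

\section{Introduction}
Let $\C$ be a modular category over an algebraically closed field $k$ of characteristic $0$, and let $F:\C\to\C$ be a modular autoequivalence. Throughout, $N$ is the order of the twist of $\C$, and $n$ is the order of $F$ up to isomorphism of modular autoequivalences; it is finite by \cite[Thm. 4.15]{ENO2}. We write $\zeta_m$ for a primitive $m$-th root of unity.

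Deshpande \cite{De} attached to $F$ a crossed S-matrix $S(\C,F)$, which is well defined up to rescaling its rows by roots of unity. His main theorem \cite[Thm. 2.9]{De} says that $(\dim\C)^{-1/2}S(\C,F)$ is unitary and that the entries of $S(\C,F)$ are cyclotomic integers. We determine which cyclotomic integers are needed. Put
\[
\Ns=\begin{cases}2N&\text{if } N\equiv 2\pmod 4,\\ N&\text{otherwise.}\end{cases}
\]
We will prove that the rows can always be normalized so that
\[
S(\C,F)_{C,M}\in\Z[\zeta_{\Ns}]\quad\text{for all } C,M.
\]
Thus a single ring serves for all autoequivalences of all modular categories with the given $N$. No smaller cyclotomic ring does.

Deshpande also defined a sequence of Shintani bases of the twisted fusion algebra $K(\C,F)$, indexed by the integers $m\geq1$, and proved that this sequence is periodic \cite[Thm. 4.10]{De}. We will prove that the period divides $n^2N$, and that for every $n$ there is an example in which it equals $n^2N$. We do not assume that $F$ lifts to an action of $\Z/n\Z$, nor that $\C$ is pseudo-unitary.

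The paper is organized as follows. In \S\ref{s:earlier} we discuss earlier work, and in \S\ref{s:prelim} we list the facts about modular categories that we use. In \S\ref{s:main} we recall the definitions and state the results. In \S\ref{s:proof} we prove the theorem on $S(\C,F)$. In \S\ref{s:shintani} we prove the upper bounds for Shintani descent, and in \S\ref{s:sharp} we construct the examples which attain them.

\subsection{Relation to earlier work}\label{s:earlier}
For $F=\id$, Ng and Schauenburg \cite{NS} proved that the S-matrix has entries in $\Z[\zeta_N]$. Since $S(\C,F)$ is a submatrix of the S-matrix of a larger modular category $\B$, their theorem also gives a conductor for $S(\C,F)$, namely the order of the twist of $\B$. That number is a multiple of $n$, so it is not bounded in terms of $N$. The period obtained in \cite{De} is likewise defined through the twists of $\B$, and no bound for it is given there.

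Lacabanne \cite{La} extended crossed S-matrices to pivotal categories. Deshpande and Mukhopadhyay \cite{DM} proved a Verlinde formula for crossed modular categories; equation (\ref{e:product}) below is a form of a special case of it. For vertex operator algebras, Dong and Ren \cite{DR} showed that twisted trace functions are modular for a congruence subgroup. In the holomorphic case, van Ekeren, M\"oller and Scheithauer \cite{EMS} showed that twisted conformal weights lie in $n^{-2}\Z$. That case corresponds to $\C=\Vect$, where the twisted sector has a single simple object. Here we have to compare the twists of different objects of the twisted sector.

Our computation with periodic braids (Lemma \ref{l:rot}) is of the kind used by Rosso and Jones for torus knots \cite{RJ} and in the theory of Frobenius--Schur indicators \cite{NS,BJT}. The examples require central extensions of finite $p$-groups with a prescribed power map. Such power maps were studied by Vaughan-Lee \cite{VL} for small primes and small nilpotency class. Lemma \ref{l:ridge} is close in spirit to the polynomial methods for lines over $\Z/p^k\Z$ in \cite{Ar,LT}.

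\subsection{Preliminaries on modular categories}\label{s:prelim}
We write $\O_{\mathscr A}$ for the set of isomorphism classes of simple objects of a category $\mathscr A$, and $d_X$ for the dimension of $X$. A bar denotes complex conjugation on $\Qab\subset k$. Let $\mathscr A$ be a modular category with unnormalized S-matrix $S$ and twist $\theta$.

\begin{itemize}
\item[(M1)] The twists $\theta_X$ of simple objects are roots of unity. The entries of $S$ are cyclotomic integers, and $S_{X,Y^*}=\overline{S_{X,Y}}$. For simple $X$, the map $Y\mapsto S_{X,Y}/d_X$ is a character of the Grothendieck ring \cite{BK,ENO1}.
\item[(M2)] (Galois symmetry \cite{CG}, \cite[\S10]{ENO1}.) Suppose that $\sigma\in\Gal(\Qab/\Q)$ fixes $\dim\mathscr A$. For each simple $X$ there is a simple $X'$ such that $\sigma(S_{X,Y})=\pm S_{X',Y}$ for all $Y$, with a sign independent of $Y$.
\item[(M3)] If $\theta$ has order $N$, then all entries of $S$, and in particular all dimensions, lie in $\Z[\zeta_N]$ \cite[Prop. 5.7]{NS}.
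\item[(M4)] (Cauchy theorem \cite[Thm. 3.9]{BNRW}.) If $\theta$ has order $N$, then $N$ and $\dim\mathscr A$ are divisible by the same prime ideals of $\Z[\zeta_N]$.
\end{itemize}

If $U$ is invertible and $V$ is simple, the double braiding on $U\otimes V$ is a root of unity $c(U,V)$. It is multiplicative in $U$. On a tensor product of simple objects $V_i$, the double braiding with $U$ is the product of the scalars $c(U,V_i)$. We have $d_U=\pm1$ and
\begin{equation}\label{e:invertible}
\theta_{U\otimes V}=\theta_U\theta_V\,c(U,V),\qquad S_{U\otimes V,Y}=d_U\,c(U,Y)\,S_{V,Y}\quad(Y\text{ simple}).
\end{equation}

\section{Definitions and main results}\label{s:main}
\subsection{Crossed S-matrices}
Fix a faithfully graded spherical braided $\Z/R\Z$-crossed fusion category
\[
\D=\bigoplus_{a\in\Z/R\Z}\M_a,\qquad \M_0=\C,\quad \M:=\M_1,
\]
in which the generator acts on $\C$ by $F$. We write $F$ also for its action on $\D$. Such a category is constructed in \cite[\S2.4]{De}; the letter $N$ has a different meaning there. Necessarily $n\mid R$. The results of \cite{De} apply to any such $\D$, since pulling back along $\Z/2R\Z\to\Z/R\Z$ does not change the traces involved.

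The equivariantization $\B=\D^{\Z/R\Z}=\bigoplus_a\B_a$ is a modular category of dimension $R^2\dim\C$. From now on $S$ and $\theta$ denote its S-matrix and twist. The forgetful functor $\B_0\to\C$ preserves braidings, twists and traces.

An $F$-stable simple object $L$ of $\D$ has $R$ lifts $(L,\psi)$ to $\B$, where $\psi:F(L)\to L$ is an isomorphism determined up to an $R$-th root of unity. We choose one lift $\wt L=(L,\psi_L)$, with $\psi_\un=\id$. Every simple object of $\M$ is $F$-stable. The crossed S-matrices are
\[
S(\M_a,F)_{L,M}=S_{\wt L,\wt M}\quad(L\in\O_{\M_a}^F,\ M\in\O_\M),\qquad S(\C,F)=S(\M_0,F).
\]
We will use the following results of \cite{De}.

\begin{itemize}
\item[(D1)] For $L\in\O_{\M_a}^F$, $M\in\O_\M$ and $R$-th roots of unity $\xi,\xi'$ we have $S_{(L,\xi\psi_L),(M,\xi'\psi_M)}=\xi\,\xi'^{\,a}S_{\wt L,\wt M}$. If $X\in\O_\B$ is not simple as an object of $\D$, then $S_{X,\wt M}=0$ \cite[Lem. 3.3, Cor. 3.4]{De}.
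\item[(D2)] The matrix $(\dim\C)^{-1/2}S(\M_a,F)$ is unitary, and the numbers $S_{\wt L,\wt M}/d_M$ are cyclotomic integers \cite[Lem. 3.7, Thm. 3.9]{De}.
\item[(D3)] The twisted fusion algebra $K(\C,F)$ has the basis $\{[(C,\psi_C)]\}_{C\in\O_\C^F}$, whose structure constants are cyclotomic integers. Sending $[(C,\psi_C)]$ to the function $M\mapsto S(\C,F)_{C,M}/d_M$ identifies $K(\C,F)$ with the algebra of functions on $\O_\M$ \cite[Lem. 2.6, Thm. 2.12]{De}.
\end{itemize}

We call the basis in (D3) the standard basis. By (D2) it is orthonormal for the Hermitian form
\[
\langle f,g\rangle=\frac1{\dim\C}\sum_{M\in\O_\M}d_M^2\,f(M)\overline{g(M)}
\]
on $\Qab$-valued functions. In $K(\C,F)$ we have $[(C,\epsilon\psi_C)]=\epsilon\,[(C,\psi_C)]$ for every scalar $\epsilon\ne0$.

\subsection{The conductor of the crossed S-matrix}
\begin{thm}\label{t:main}
(i) For each $C\in\O_\C^F$ there is a root of unity $\epsilon_C$ such that
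\[
\epsilon_C\cdot S(\C,F)_{C,M}\in\Z[\zeta_{\Ns}]\quad\text{for all }M\in\O_\M .
\]
(ii) The standard basis of $K(\C,F)$ can be rescaled by roots of unity, keeping the unit fixed, so that all its character values and structure constants lie in $\Z[\zeta_{\Ns}]$.\\
(iii) For every $N\geq1$ there is a pair $(\C,F)$, with twist of order $N$, for which any cyclotomic field that can replace $\Z[\zeta_{\Ns}]$ in (i) contains $\zeta_{\Ns}$.
\end{thm}

\subsection{Shintani matrices and the period}
Let $m\geq1$ and $L\in\O_{\M_m}^F$, and let $\theta^m_L:L\to F^m(L)$ be the crossed twist. In \cite[Def. 4.3]{De}, the Shintani matrix is defined by the same trace as $S(\M_m,F)$, with two changes. The map $\psi_M$ is replaced by $(\theta^1_M)^{-1}$, and $\psi_L$ is replaced by an isomorphism $\eta_L$ whose $m$-fold composite is $(\theta^m_L)^{-1}$.

The twist $\theta_{\wt L}$ is $\theta^m_L$ followed by the $m$-fold composite of $\psi_L$. Hence $\psi_L=y_L\eta_L$ with $y_L^m=\theta_{\wt L}$, and $\psi_M=\theta_{\wt M}(\theta^1_M)^{-1}$. Therefore
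\begin{equation}\label{e:sh}
\Sh_m(\M_m,F)_{L,M}=y_L^{-1}\,\theta_{\wt M}^{-m}\,S_{\wt L,\wt M},\qquad y_L^m=\theta_{\wt L}.
\end{equation}
The choice of $\eta_L$ amounts to the choice of the root $y_L$. (In \cite[Prop. 4.7]{De} the two diagonal factors appear inverted. The form (\ref{e:sh}) is the one which is independent of $\psi_M$, as (D1) shows.)

The $m$-th Shintani basis of $K(\C,F)$ consists of the functions
\[
\Sh_m(L):M\mapsto \Sh_m(\M_m,F)_{L,M}/d_M .
\]
We regard two bases as equal if they agree up to order and up to rescaling by roots of unity. Let $\per(\C,F)$ be the least period of the sequence of Shintani bases. It divides every other period.

\begin{thm}\label{t:shintani}
(i) For every $m\geq1$, the entries of $\Sh_m(\M_m,F)$ lie in $\Z[\zeta_{mN}]$.\\
(ii) The period $\per(\C,F)$ divides $n^2N$. If $n^2N\mid m$, then the $m$-th Shintani basis is the standard basis.
\end{thm}

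\begin{thm}\label{t:sharp}
For every $n\geq1$ there are a finite group $G$ and a modular autoequivalence $F$ of order $n$ of the Drinfeld center $\C=Z(\Vect_G)$ such that:\\
(i) $\per(\C,F)=n^2N$;\\
(ii) the ratio of two entries in one row of $\Sh_n(\M_n,F)$ generates the field $\Q(\zeta_{nN})$.
\end{thm}

\begin{rk}
So $n^2$ is the least integer $\kappa(n)$ such that $\per(\C,F)$ always divides $\kappa(n)N$. Similarly, $mN$ cannot be lowered in Theorem \ref{t:shintani}(i), even if rows may be rescaled. In these examples $N$ depends on $n$. We do not determine the largest period for each individual pair $(n,N)$.
\end{rk}

\section{Proof of the main theorem}\label{s:proof}
We first show that each row of $S(\C,F)$ is a multiple of a vector defined over $\Q(\zeta_N)$. We then show that the scalar factor can be absorbed into a root of unity, at the cost of replacing $N$ by $\Ns$.

\subsection{The rows of the crossed S-matrix}
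Fix $C\in\O_\C^F$. Choose $M_0\in\O_\M$ such that $r:=S_{\wt C,\wt M_0}\neq0$.

\begin{lem}\label{l:row}
(i) We have $S_{\wt C,\wt M}/r\in\Q(\zeta_N)$ for all $M\in\O_\M$.\\
(ii) For every $\sigma\in\Gal(\Qab/\Q(\zeta_N))$, the number $\sigma(r)/r$ is a root of unity.\\
(iii) If $\ell\nmid N$ is a prime and $v$ is a valuation of $\Qab$ with $v(\ell)=1$, then $v(r)\in\Z$.
\end{lem}
\begin{proof}
The objects $\wt C$ and $\wt M\otimes\wt M_0^*$ lie in $\B_0$. Hence (M1) gives
\begin{equation}\label{e:product}
S_{\wt C,\wt M}\cdot\overline r=d_C\,S_{\wt C,\,\wt M\otimes\wt M_0^*}=d_C\sum_{C'\in\O_\C}[M\otimes M_0^*:C']\;S(\C)_{C,C'},
\end{equation}
where $S(\C)$ is the S-matrix of $\C$. By (M3) this lies in $\Z[\zeta_N]$. Dividing by the case $M=M_0$ proves (i).

In (ii), $\sigma$ fixes $\dim\B=R^2\dim\C$. By (M2) there is a simple $X'$ with $\sigma(S_{\wt C,Y})=\pm S_{X',Y}$ for all $Y$. When $Y$ runs over the lifts of $M_0$, the left side is a nonzero constant. By (D1), it follows that $X'$ is simple in $\D$ and has degree $0$. So $X'=(C',\xi\psi_{C'})$ for some $C'\in\O_\C^F$ and some root of unity $\xi$. Thus $\sigma$ sends row $C$ of $S(\C,F)$ to $\pm\xi$ times row $C'$. By (i), it also sends row $C$ to $\sigma(r)/r$ times itself. The rows are linearly independent, so $C'=C$ and $\sigma(r)/r=\pm\xi$.

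For (iii), use $\sum_M S_{\wt C,\wt M}\overline{S_{\wt C,\wt M}}=\dim\C$. All factors on the left are algebraic integers, and $v(\dim\C)=0$ by (M4). Hence $v(S_{\wt C,\wt M})=0$ for some $M$. Now (iii) follows from (i), because $\ell$ is unramified in $\Q(\zeta_N)$.
\end{proof}

\subsection{A lemma on cyclotomic numbers}
\begin{lem}\label{l:kummer}
Let $r\in\Qab$ be nonzero and satisfy (ii) and (iii) of Lemma \ref{l:row}. Then $\epsilon r\in\Q(\zeta_{\Ns})$ for some root of unity $\epsilon$.
\end{lem}
\begin{proof}
Both hypotheses are preserved when $r$ is multiplied by a root of unity. Choose $Q\not\equiv2\pmod4$ with $\Ns\mid Q$ and $r\in\Q(\zeta_Q)$. Suppose that $Q\ne\Ns$, and let $\ell$ be a prime dividing $Q/\Ns$.

We will find a proper divisor $Q'\not\equiv2\pmod 4$ of $Q$, divisible by $\Ns$, with the following property. The group $\Gal(\Q(\zeta_Q)/\Q(\zeta_{Q'}))$ is cyclic, with a generator $\sigma$, and the root of unity $\delta=\sigma(r)/r$ equals $\sigma(\zeta)/\zeta$ for some power $\zeta$ of $\zeta_Q$. Then $r/\zeta\in\Q(\zeta_{Q'})$, and the lemma follows by induction on $Q$.

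\emph{Case 1: $\ell$ is odd and $\ell^2\mid Q$, or $\ell=2$ and $8\mid Q$.} Put $Q'=Q/\ell$ and $\sigma(\zeta_Q)=\zeta_Q^{1+Q'}$. The relative norm of $\delta$ is $1$. If $\ell$ is odd, this norm is $\delta^\ell$. If $\ell=2$, then $\delta=\zeta_Q^j$ has norm $\zeta_Q^{2j(1+Q/4)}$, and $1+Q/4$ is prime to $Q$. In both cases $\delta^\ell=1$. Hence $\delta$ is a power of $\sigma(\zeta_Q)/\zeta_Q=\zeta_Q^{Q'}$, as required.

\emph{Case 2: otherwise.} Then $Q=\ell Q'$ with $\ell$ odd, or $Q=4Q'$ with $\ell=2$, and in either case $\ell\nmid Q'$. Since $\Ns\not\equiv2\pmod4$, we have $\ell\nmid\Ns$ and $\Ns\mid Q'$. The extension $\Q(\zeta_Q)/\Q(\zeta_{Q'})$ is cyclic, and totally ramified at a prime $\mathfrak l$ above $\ell$. By hypothesis (iii), $r=\ell^ju$ with $j\in\Z$ and $u$ a unit at $\mathfrak l$. So $\delta=\sigma(u)/u\equiv1\pmod{\mathfrak l}$, and the order of $\delta$ is a power of $\ell$.

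If $\ell$ is odd, then $\delta$ is a power of the primitive $\ell$-th root of unity $\sigma(\zeta_\ell)/\zeta_\ell$. If $\ell=2$, then $\delta^4=1$. The ring of integers is $\Z[\zeta_{Q'}][\zeta_4]$, so $\sigma(u)\equiv u\pmod 2$ in its localization at $\mathfrak l$. Thus $\delta\equiv1\pmod2$, which forces $\delta=\pm1$. Finally $-1=\sigma(\zeta_4)/\zeta_4$.
\end{proof}

\subsection{Completion of the proof}
By Lemmas \ref{l:row} and \ref{l:kummer}, there is a root of unity $\epsilon_C$ with $\epsilon_CS_{\wt C,\wt M}\in\Q(\zeta_{\Ns})$ for all $M$. These numbers are algebraic integers. This proves Theorem \ref{t:main}(i).

For (ii), multiply $[(C,\psi_C)]$ by $\epsilon_C/\epsilon_\un$, and call the resulting function $f_C$. Since $d_M=S_{\un,\wt M}$, the values of $f_C$ lie in $\Q(\zeta_{\Ns})$. The structure constants are the numbers $\langle f_Cf_{C'},f_{C''}\rangle$. They lie in the same field, because $d_M^2=\dim(M\otimes M^*)$ and $\dim\C$ lie in $\Z[\zeta_N]$. All these numbers are algebraic integers by (D2) and (D3).

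For (iii), take $\C=Z(\Vect_{\Z/N\Z})$. Its simple objects $(a,b)\in(\Z/N\Z)^2$ are invertible, with twists $\zeta_N^{ab}$. If $N\not\equiv2\pmod4$, take $F=\id$. Then one row of the S-matrix contains both $1$ and $\zeta_N$.

If $N\equiv2\pmod4$, let $F$ interchange the two coordinates of the $2$-primary part of $(\Z/N\Z)^2$ and fix the odd part. Applying (\ref{e:invertible}) to the objects of odd order shows that two entries in some row have ratio $\zeta_{N/2}$. Moreover $|\O_\M|=|\O_\C^F|=N^2/2$. The invertible objects permute $\O_\M$ transitively, so the $d_M^2$ are all equal. Their sum is $N^2$, so $d_M^2=2$. Hence $\epsilon_\un d_M$ has $2$-adic valuation $1/2$. A cyclotomic field which contains such a number contains $\zeta_4$. Together with $\zeta_{N/2}$ this gives $\zeta_{2N}$. \qed

\section{Shintani descent}\label{s:shintani}
\subsection{Periodic braids and Shintani matrices}
\begin{lem}\label{l:rot}
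Let $X,Y\in\O_\B$, let $m\geq1$, and let $y^m=\theta_Y$. Suppose that the simple summands of $W=X^{\otimes m}\otimes Y$ have dimensions in $\Z[\zeta_N]$, and that $\theta_W^N=\lambda^{mN}\id_W$ for some $\lambda\in k^\times$. Then
\[
\lambda^{-1}y\,\theta_X^m\,S_{X,Y}\in\Z[\zeta_{mN}].
\]
\end{lem}
\begin{proof}
The braid $\gamma=\sigma_1\cdots\sigma_{m-1}\sigma_m^2$ on $m+1$ strands fixes the last strand, so it acts on $W$. Its $m$-th power is the full twist, which acts as $\theta_X^{-m}\theta_Y^{-1}\theta_W$. Hence $E=\lambda^{-1}y\,\theta_X\,\gamma$ satisfies $E^{mN}=\id_W$. Decomposing $W$ into eigenobjects of $E$ shows that $\tr E\in\Z[\zeta_{mN}]$.

On the other hand, the partial trace of the braiding on $X\otimes X$ is $\theta_X\id_X$. Closing the first $m-1$ strands one at a time gives $\tr\gamma=\theta_X^{m-1}S_{X,Y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:shintani}(i)]
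Take $X=\wt M$, $Y=\wt L^*$ and $y=y_L$. Then $W\in\B_0$, so Lemma \ref{l:rot} applies with $\lambda=1$, by (M3). By (\ref{e:sh}), the resulting element of $\Z[\zeta_{mN}]$ is the complex conjugate of $\Sh_m(\M_m,F)_{L,M}$.
\end{proof}

Note that this proof applies to arbitrary lifts of $L$ and $M$.

\subsection{An invertible object of degree $nN$}
Under the correspondence of \cite{ENO2} between braided autoequivalences and invertible module categories, $\M_n$ corresponds to $F^n\cong\id$. So $\M_n\cong\C$ as a $\C$-module category, and $\M_n$ contains an invertible object $Z$. Every simple object of $\M_n$ has the form $Z\otimes C$ with $C\in\O_\C$. In particular its dimension lies in $\Z[\zeta_N]$.

The object $Z$ need not be $F$-stable, but $F(Z)\cong Z\otimes J$ for an invertible $J\in\C$. By (\ref{e:invertible}), $c(J,C)^N=1$ for all $C\in\O_\C$. Since $\C$ is modular, this gives $J^{\otimes N}\cong\un$. Also $J\otimes Z\cong Z\otimes J$, by the crossed braiding. Hence $Z^{\otimes N}$ is $F$-stable. Let $\Omega\in\B_{nN}$ be a lift of it; this is an invertible object of $\B$.

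\begin{lem}\label{l:degn}
There is a root of unity $\kappa$ such that $\theta_Y^N=\kappa\cdot c(\Omega,Y)$ for every simple $Y\in\B_n$.
\end{lem}
\begin{proof}
Let $H\subset\Z/R\Z$ be the subgroup generated by $n$, and let $\B'=\big(\bigoplus_{a\in H}\M_a\big)^H$. Restriction of equivariant structures is a functor $\bigoplus_{a\in H}\B_a\to\B'$ which preserves braidings and twists. Let $\Omega'$ be the image of $\Omega$. It suffices to prove the statement, with $\Omega'$ in place of $\Omega$, for the simple objects of degree $n$ in $\B'$.

The crossed twist gives $F^n(Z)\cong Z$, and $H$ is cyclic, so $Z$ has a lift $Z'\in\B'$. Each simple object of degree $n$ is $Z'\otimes C'$ with $C'$ simple of degree $0$, and $\theta_{C'}^N=1$.

The double braiding of an object with $C'$ does not involve the equivariant structure of that object, because $C'$ has degree $0$. Since $\Omega'$ and $Z'^{\otimes N}$ have the same underlying object, we get $c(\Omega',C')=c(Z',C')^N$. Therefore
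\[
\theta_{Z'\otimes C'}^N=\theta_{Z'}^N\,c(\Omega',C')=\frac{\theta_{Z'}^N}{c(\Omega',Z')}\cdot c(\Omega',Z'\otimes C').\qedhere
\]
\end{proof}

\subsection{The period}
For a simple object $X\in\B_1$ put
\[
u(X)=\theta_X^{nN}/c(\Omega,X).
\]

\begin{prop}\label{p:const}
The root of unity $u(X)^n$ does not depend on $X$.
\end{prop}
\begin{proof}
By Lemma \ref{l:degn}, $\theta^N$ acts on $X^{\otimes n}$ as the scalar $\kappa\,c(\Omega,X)^n$. Let $\lambda_X$ be an $nN$-th root of this scalar. Lemma \ref{l:rot}, with $m=n$, $Y=\un$ and $y=1$, gives
\[
\lambda_X^{-1}\theta_X^n\,d_X\in\Q(\zeta_{nN}).
\]
If $X'\in\B_1$ is also simple, then $d_X/d_{X'}=\dim(X\otimes X'^*)/\dim(X'\otimes X'^*)$ lies in $\Q(\zeta_N)$. So the quotient of $\lambda_X^{-1}\theta_X^n$ by $\lambda_{X'}^{-1}\theta_{X'}^n$ is a root of unity in $\Q(\zeta_{nN})$. Its $nN$-th power is $u(X)^n/u(X')^n$. This proves the proposition if $nN$ is even. If $nN$ is odd, it shows that $u^{2n}$ is constant.

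Suppose now that $t=nN$ is odd, and put $m=1+t^2$, which is even. Given $X$, use (D2) to choose a simple $X'\in\B_1$ with $S_{X,X'}\neq0$. The object $Y=\Omega^{\otimes t}\otimes X$ has degree $m$ and is simple in $\D$. Let $y^m=\theta_Y$. Theorem \ref{t:shintani}(i), applied for $m$ and for $1$, gives
\[
y^{-1}\theta_{X'}^{-m}S_{Y,X'}\in\Q(\zeta_{mN}),\qquad \theta_X^{-1}\theta_{X'}^{-1}S_{X,X'}\in\Q(\zeta_N).
\]
By (\ref{e:invertible}), the quotient of these two numbers is $\pm y^{-1}\theta_X\,u(X')^{-t}$. It is a root of unity in $\Q(\zeta_{mN})$, and $mN$ is even, so its $mN$-th power is $1$. Since $\theta_Y=\theta_{\Omega^{\otimes t}}\,\theta_X\,c(\Omega,X)^t$, this says that
\[
u(X)^{tN}=\theta_{\Omega^{\otimes t}}^N\cdot u(X')^{tmN}.
\]
The right side is constant, because $2n\mid tmN$. So $u^{tN}$ and $u^{2n}$ are both constant. As $tN$ is an odd multiple of $n$, it follows that $u^n$ is constant.
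\end{proof}

\begin{proof}[Proof of Theorem \ref{t:shintani}(ii)]
Put $P=n^2N$ and let $m\geq0$. The map $L\mapsto L'=Z^{\otimes nN}\otimes L$ is a bijection from $\O_{\M_m}^F$ to $\O_{\M_{m+P}}^F$, and $\Omega^{\otimes n}\otimes\wt L$ is a lift of $L'$. By (\ref{e:invertible}),
\[
\theta_{\wt M}^{-m-P}\,S_{\Omega^{\otimes n}\otimes\wt L,\,\wt M}=d_\Omega^n\,u(\wt M)^{-n}\cdot\theta_{\wt M}^{-m}\,S_{\wt L,\wt M}.
\]
By Proposition \ref{p:const}, $d_\Omega^n\,u(\wt M)^{-n}$ is a root of unity independent of $M$. For $m\geq1$, (\ref{e:sh}) now shows that the $(m+P)$-th and $m$-th Shintani bases are equal. For $m=0$, it shows that the $P$-th Shintani basis is the standard basis.
\end{proof}

\section{Sharpness of the bounds for Shintani descent}\label{s:sharp}
In \S\ref{s:lines} and \S\ref{s:group}, $n>1$ is a power of a prime $p$. We write $[\mathcal P]$ for $1$ if the statement $\mathcal P$ holds and for $0$ otherwise.

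\subsection{Functions with prescribed sums along lines}\label{s:lines}
\begin{lem}\label{l:ridge}
Let $\Theta:\Z_p\to\Z/n\Z$ be locally constant. There are finitely many locally constant functions $f_0,\dots,f_K:\Z_p\to\Z/n\Z$ such that
\[
\sum_{s=0}^K f_s(z+sb)=\Theta(b)\quad\text{for all }z,b\in\Z_p .
\]
\end{lem}
\begin{proof}
By Mahler's theorem, $\Theta$ is a finite linear combination of binomial coefficients. So we may assume that $\Theta(b)=\binom bK$.

Work in the ring of Laurent series $(\Z/n\Z)((T))$, and put $x_s=(1+T)^s-1$. The product $\Pi_s=\prod_{0\leq s'\leq K,\,s'\neq s}(x_s-x_{s'})$ is nonzero modulo $p$, hence is a unit. Lagrange's identity says that $\sum_s x_s^j/\Pi_s$ vanishes for $j<K$, and equals the complete symmetric polynomial $h_{j-K}(x_0,\dots,x_K)$ for $j\geq K$. Expanding $(1+T)^{sb}=(1+x_s)^b$, we get
\[
\sum_{s=0}^K\frac{(1+T)^{z+sb}}{\Pi_s}=(1+T)^z\sum_{j\geq K}\binom bj\,h_{j-K}(x_0,\dots,x_K).
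\]
The right side is a power series with constant term $\binom bK$. Define $f_s(z)$ to be the constant term of $(1+T)^z/\Pi_s$. This is a finite linear combination of the functions $\binom zj$ modulo $n$, so it is locally constant.
\end{proof}

Apply the lemma to $\Theta(b)=[b\in p^2n^2\Z_p]$. Let $q\geq p^2$ be a power of $p$ which is a period of every $f_s$. Put
\[
e=nq,\qquad A=\Z/ne\Z\times\Z/q\Z,
\]
and define $f:A\to\Z/n\Z$ by
\[
f(u_1,u_2)=\sum_{s=0}^K[u_1\equiv sn^2\bmod ne]\;f_s(u_2).
\]

\begin{lem}\label{l:sums}
Let $u=(u_1,u_2)\in A$, and let $v=(a,b)\in\Z^2$ with $n\mid a$. If $n^2\mid a$, then $\sum_{t=0}^{e-1}f(u+tv)=0$. Otherwise, if $p^j$ is the exact power of $p$ dividing $a$, then
\[
\sum_{t=0}^{e-1}f(u+tv)=\frac{p^j}{n}\cdot[p^j\mid u_1]\cdot[b\in p^2a\Z_p].
\]
\end{lem}
\begin{proof}
If $n^2\mid a$, then $qv=0$ in $A$. So the sum is a multiple of $e/q=n$, and it vanishes.

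Otherwise $n\leq p^j<n^2$. If $p^j\nmid u_1$, every term vanishes. Suppose that $p^j\mid u_1$, and represent $u_1,u_2$ by integers. For each $s$, the congruence $u_1+ta\equiv sn^2\pmod{ne}$ is equivalent to $t\equiv(sn^2-u_1)/a\pmod{ne/p^j}$. It has $p^j/n$ solutions with $0\leq t<e$. Since $q$ divides $ne/p^j$, each solution contributes $f_s(z+s\cdot n^2b/a)$, where $z=u_2-bu_1/a\in\Z_p$. Summing over $s$ gives $(p^j/n)\,\Theta(n^2b/a)$.
\end{proof}

\subsection{A metabelian $p$-group}\label{s:group}
\begin{prop}\label{p:group}
There are a finite $p$-group $H$, a surjective homomorphism $(\deg,b):H\to\Z/n\Z\times\Z/p^2\Z$, and a central extension $\widehat H$ of $H$ by $\Z/n\Z$ with the following properties.\\
(i) The exponent of $G=\ker(\deg)$ divides $e$.\\
(ii) If $\deg h=1$ and $\hat h\in\widehat H$ is a lift of $h$, then $\hat h^{ne}$ is the central element $[b(h)=0]\in\Z/n\Z$.
\end{prop}
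\begin{proof}
Let $\Z^2$ act by translations on the group $\Z[A]$ of integer-valued functions on $A$, and let $\delta_0$ be the indicator function of $0\in A$. Let $\Gamma\subset\Z[A]\rtimes\Z^2$ be generated by $x=(\delta_0,(1,0))$ and $y=(0,(0,1))$. On the abelian subgroup $V=\Z[A]\times(ne\Z\times q\Z)$ of $\Z[A]\rtimes\Z^2$, define a homomorphism
\[
\varphi:V\to\Z/n\Z,\qquad\varphi(w,v)=\sum_{u\in A}w(u)f(u).
\]

Let $g=(w,v)\in\Gamma$ with $v=(a,b)$ and $n\mid a$. Then $g^e\in V$, and
\[
\varphi(g^e)=\sum_{u\in A}w(u)\sum_{t=0}^{e-1}f(u+tv).
\]
We claim that
\begin{equation}\label{e:power}
\varphi(g^e)=\frac an\cdot[b\in p^2a\Z_p].
\end{equation}
If $n^2\mid a$, both sides vanish. Otherwise let $p^j$ be as in Lemma \ref{l:sums}. Projection to the first coordinate gives a homomorphism $\Gamma\to\Z[\Z/p^j\Z]\rtimes\Z$ which kills $y$. So $g$ and $x^a$ have the same image, and therefore $\sum_{p^j\mid u_1}w(u)=a/p^j$. Now (\ref{e:power}) follows from Lemma \ref{l:sums}.

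Let $\Lambda\subset V$ be generated by all the elements $g^e$ with $g\in\Gamma$ and $n\mid a$. It is normal in $\Gamma$. The right side of (\ref{e:power}) depends only on $v$, so $\varphi|_\Lambda$ is invariant under conjugation by $\Gamma$. It is surjective, since $\varphi(x^{ne})=1$. Put
\[
H=\Gamma/\Lambda,\qquad\widehat H=\Gamma/\ker(\varphi|_\Lambda).
\]
Then $\widehat H$ is a central extension of $H$ by $\Z/n\Z$. The group $H$ is finitely generated and metabelian, with exponent dividing $ne$, so it is a finite $p$-group.

The map $(w,(a,b))\mapsto(a\bmod n,\ b\bmod p^2)$ factors through $H$ and defines $(\deg,b)$. Property (i) holds by construction. If $g$ has $a\equiv1\pmod n$, then (\ref{e:power}) applied to $g^n$ gives $\varphi(g^{ne})=[p^2\mid b]$. This is (ii).
\end{proof}

\subsection{The modular categories}
\begin{proof}[Proof of Theorem \ref{t:sharp}]
For $n=1$ take $G$ trivial. Let $n>1$, and write $n=\prod_pn_p$ as a product of powers of distinct primes. Proposition \ref{p:group} for $n_p$ gives $H_p,\deg_p,b_p,e_p$, and a normalized $2$-cocycle $\alpha_p$ with values in $\Z/n_p\Z$ which defines $\widehat H_p$. Put $H=\prod H_p$ and $e=\prod e_p$. Let $G$ be the kernel of $\deg=(\deg_p):H\to\Z/n\Z$. The formula
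\[
\omega(h_1,h_2,h_3)=\prod_p\zeta_{n_p}^{\deg_p(h_1)\,\alpha_p(h_2,h_3)}
\]
defines a $3$-cocycle on $H$ which is trivial on $G$.

Thus $\Vect_H^\omega$ is a $\Z/n\Z$-graded extension of $\Vect_G$. By \cite[Thm. 3.5]{GNN}, its center relative to $\Vect_G$ is a braided $\Z/n\Z$-crossed category $\D$, with trivial component $\C=Z(\Vect_G)$ and equivariantization $\B=Z(\Vect^\omega_H)$. We give these categories their positive spherical structures, and we let $F$ be the action of the generator. Here $R=n$. The order $n'$ of $F$ divides $n$, and $N=\exp G$ divides $e$.

We recall the standard description of $\B$ \cite{CGR}. A simple object $X$ is given by the conjugacy class of an element $h\in H$ together with an irreducible projective representation $\pi$ of its centralizer. It lies in $\B_1$ when $\deg h=1$. The multiplier of $\pi$ takes the value $\omega(h,h^j,h)$ on $(h^j,h)$. The twist $\theta_X$ is the scalar $\pi(h)$, or its inverse, according to convention. The dimensions are positive integers, and the sum of the $d_X^2$ over a given conjugacy class is $|H|$ times the size of the class.

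If $\deg h=1$, then $h^{ne}=1$, so
\[
\pi(h)^{ne}=\prod_{j=0}^{ne-1}\omega(h,h^j,h).
\]
The sum $\sum_{j=0}^{ne-1}\alpha_p(h^j,h)$ is the $ne$-th power of a lift of the $p$-component of $h$ to $\widehat H_p$. By Proposition \ref{p:group}(ii) it equals $\frac{ne}{n_pe_p}[b_p(h)=0]$, and $\frac{ne}{n_pe_p}$ is prime to $p$. Hence
\begin{equation}\label{e:twist}
\theta_X^{ne}=\prod_p\xi_p^{[b_p(h)=0]}\qquad(X\in\B_1\text{ simple}),
\end{equation}
where $\xi_p$ is a primitive $n_p$-th root of unity independent of $X$.

If $n\mid m$, then $\M_m=\C$. By (\ref{e:sh}) with $y_\un=1$, the $m$-th Shintani basis then contains the function
\[
\Sh_m(\un):M\mapsto\theta_{\wt M}^{-m}.
\]
Take $m=n^2e/p$ for a prime $p\mid n$. By (\ref{e:twist}), this function equals a fixed primitive $p$-th root of unity $\xi$ where $b_p(h)=0$, and equals $1$ elsewhere. The condition $b_p(h)=0$ holds for a proportion $p^{-2}$ of the elements of degree $1$, and each $M\in\O_\M$ has exactly $n$ lifts. Therefore
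\[
\langle\Sh_m(\un),1\rangle=1-p^{-2}+p^{-2}\xi .
\]
The absolute value of this number lies strictly between $0$ and $1$. The standard basis is orthonormal and contains $1$, so the $m$-th Shintani basis is not the standard basis.

By Theorem \ref{t:shintani}(ii), the Shintani basis at any multiple of $\per(\C,F)$ is standard. So $\per(\C,F)$ does not divide $n^2e/p$ for any prime $p\mid n$. On the other hand, it divides $n'^2N$, which divides $n^2e$. Every prime factor of $n^2e$ divides $n$. It follows that $\per(\C,F)=n^2e$, and hence that $n'=n$ and $N=e$. This proves (i).

For (ii), choose $M$ over an element at which all the $b_p$ vanish, and $M'$ over an element at which none of them vanishes. Let $\rho=(\theta_{\wt M}/\theta_{\wt M'})^n$. By (\ref{e:twist}), $\rho^e=\prod_p\xi_p$ has order $n$. As every prime factor of $e$ divides $n$, the order of $\rho$ is $ne=nN$. The entries of $\Sh_n(\M_n,F)$ in row $\un$ and columns $M',M$ have ratio $\rho\,d_{M'}/d_M$, and $d_{M'}/d_M$ is rational. So this ratio generates $\Q(\zeta_{nN})$.
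\end{proof}

\end{document}
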